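# Holography and Fluctuations at Weak Non-Hermiticity from a Single Bulk Estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random normal matrices describe free fermions in a rotating planar trap. Akemann, Duits and Molag established two results on their fluctuations. One is a holographic principle: the number variance and the Rényi entropy of a set are of the order of its perimeter. The other is a central limit theorem for the elliptic Ginibre ensemble that interpolates between one and two dimensions. We derive both from one elementary estimate at a bulk point, without steepest descent, edge asymptotics, Bergman kernel expansions or Ward identities. The argument needs only $C^2$ potentials for the holographic principle. It gives Gaussian fluctuations on all mesoscopic scales, as those authors conjectured, and it corrects a factor 2 in the boundary term of the variance.

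**MSC class:** 60B20; 60F05; 30H20; 31A15.

## I. Introduction

Non-interacting fermions in their ground state form a determinantal point process. In a one-dimensional harmonic trap, this is the eigenvalue process of the Gaussian unitary ensemble (GUE). In a rapidly rotating planar trap, it is that of the complex Ginibre ensemble. There the number variance and the entanglement entropy of a centred disc both grow like its circumference [LMS].

One may ask whether this perimeter law survives without rotational symmetry, and how planar fluctuations turn into those of the GUE. Both questions were answered by Akemann, Duits and Molag [ADM]. For the first, they combine an expansion of the Bergman kernel with error-function integrals along the boundary of the set. For the second, they carry out a steepest descent analysis in which a saddle point meets a pole. They then integrate the kernel region by region and adapt the Ward identity method of [AHM2].

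Related perimeter laws appear in [CE, LMO, Lin]. Marzo, Molag and Ortega-Cerdà [MMO] later found the exact limit of the normalized number variance for Borel sets in the bulk. They assume an analytic potential, and use the Bergman kernel expansion and off-diagonal decay as input. Matrices with i.i.d. entries are treated in [CEK]. On the smooth side, the scaling regimes of [ADM] reappear in the dissipative spectral form factor [ABO], and [DL] proves a central limit theorem for Berezin–Toeplitz ensembles with a fixed droplet.

Our aim is to give short, self-contained proofs of the two main results of [ADM]. The key observation is that the Cauchy transform of the one-point function is exactly the projection of $1/(z-w)$ onto the polynomials, evaluated at $w$. One peak function then shows that, in the bulk, the mean electric field of the particles balances the external field up to a small error. This also determines the *boundary* term of the variance, because a test function is, up to a negligible remainder, the potential of charges lying inside the droplet.

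Several ingredients are borrowed.

- Peak functions go back to Tian [T]; see [CW] for their use at the edge.
- Hörmander's estimate [H] is applied with the obstacle function as weight in [B1, AHM1]. It controls fluctuations in [B2, C].
- Tilting the weight by the test function is Johansson's device [J]. It is used together with Cauchy transforms in [AHM2], and our field balance is a relative of the pointwise Ward equation of [AKM].
- The electrostatic explanation of the variance is Forrester's [F].
- The comparison of entropy with variance is taken from [ADM].

### A. Setup: weights, kernels and droplets

We write $z=x+iy$ and $\Delta=4\partial\bar\partial$. Integrals without a differential are with respect to area. Let $V\in C^2(\mathbb C)$ be real, with $\liminf_{|z|\to\infty}V(z)/\log|z|>2$. Let $\phi=nV-h$ with $h$ real, smooth and bounded. We consider $n$ points with joint density proportional to

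$$\prod_{i<j}|z_i-z_j|^2\prod_j e^{-\phi(z_j)}.$$

For $h=0$ these are the eigenvalues of the random normal matrix model with potential $V$.

Norms and inner products are those of $L^2(e^{-\phi})$. Let $\mathcal P_n$ be the space of polynomials of degree less than $n$, let $P$ be the orthogonal projection onto it, and put $Q=1-P$. With $p_j$ the orthonormal polynomial of degree $j$, the process is determinantal, with kernel and one-point function

$$\mathcal K(z,w)=e^{-\frac12(\phi(z)+\phi(w))}\sum_{j<n}p_j(z)\overline{p_j(w)},\qquad \rho(w)=\mathcal K(w,w)=\int|\mathcal K(z,w)|^2d^2z .$$

For real bounded $f$, the linear statistic $X(f)=\sum_jf(z_j)$ has mean $\int f\rho$, and

$$\operatorname{Var}X(f)=\frac12\iint(f(z)-f(w))^2|\mathcal K(z,w)|^2=\sum_{j<n}\|Q(fp_j)\|^2\le\int f^2\rho. \tag{1}$$

The first equality also holds for Lipschitz $f$ when the weight is Gaussian.

We quote two classical facts.

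**(F1)** [ST, HM] The equilibrium measure of $V$ has a compact support $S$, the *droplet*. There is a $C^1$ function $\check V\le V$ such that $\check V=V$ on $S$, $\Delta\check V=1_S\Delta V\ge0$ as distributions, and $\check V=2\log|z|+O(1)$ at infinity.

**(F2)** [SCSS, FKS] The *elliptic Ginibre ensemble* has $V=\frac{x^2}{1+\tau}+\frac{y^2}{1-\tau}$ with $0<\tau<1$, and $h=0$. Its droplet is the filled ellipse with semi-axes $1+\tau$ and $1-\tau$. Up to a factor independent of $j$, the polynomial $p_j(z)$ is $(\tau/2)^{j/2}(j!)^{-1/2}H_j(\sqrt{n/2\tau}\,z)$, with $H_j$ the Hermite polynomial. In particular $p_j'=\sqrt{nj}\,p_{j-1}$.

### B. The number variance and the entropy

Take $h=0$. The overlap matrix of a set $A$ has entries $\mathbb A_{jk}=\int_Ap_j\bar p_ke^{-nV}$. For $q>1$ the Rényi entropy is

$$\mathfrak S_n^q(A)=\frac1{1-q}\operatorname{Tr}\log\big(\mathbb A^q+(1-\mathbb A)^q\big).$$

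**Theorem I.1 (Holography).** *Let $K\subset\mathring S$ be compact with $\Delta V>0$ on $K$, and let $q>1$. For every convex $A\subset K$ with non-empty interior, as $n\to\infty$,*

$$\operatorname{Var}X(1_A)\asymp\sqrt n\,|\partial A|,\qquad \mathfrak S_n^q(A)\asymp\sqrt n\,|\partial A| .$$

*The implied constants depend only on positive lower and upper bounds for $\Delta V$ on $K$ and, for the entropy, on $q$. If $\Delta V$ is constant in a neighbourhood of $\bar A$, then*

$$\operatorname{Var}X(1_A)=\frac{\sqrt{n\Delta V}}{4\pi^{3/2}}\,|\partial A|+O(1). \tag{2}$$

This contains Theorems I.1 and I.3 of [ADM], which assume that $V$ is real analytic near $S$ and that $\partial A$ is $C^2$. Indeed, for such $V$, constancy of $\Delta V$ on $K$ implies constancy near $\bar A$. If $\Delta V>0$ on $S$, the implied constants can be chosen independently of $K$.

### C. Mesoscopic fluctuations at weak non-Hermiticity

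For real $f\in C^1_c(\mathbb C)$ and $0\le s\le\infty$, put

$$\Sigma_s^2(f)=\frac1{4\pi}\int_{|y|\le s}|\nabla f|^2+\frac1{8\pi^2}\sum_\pm\iint_{\mathbb R^2}\Big(\frac{f(x\pm is)-f(x'\pm is)}{x-x'}\Big)^2dx\,dx' .$$

The sum is absent for $s=\infty$, and its two terms coincide for $s=0$. By dominated convergence, $\Sigma_s^2(f)$ is continuous in $s\in[0,\infty]$.

**Theorem I.2 (Interpolating central limit theorem).** *Let $0<\alpha<1$ and $\gamma,\kappa>0$. Consider the elliptic Ginibre ensemble with $\tau=1-\kappa n^{-\alpha}$, and let $Y_n=\sum_jf(n^\gamma z_j)$ with $f\in C_c^1(\mathbb C)$ real.*

*(i) If $\gamma<\frac{1+\alpha}2$, then $\operatorname{Var}Y_n\to\Sigma^2$ and $Y_n-\mathbb EY_n\to N(0,\Sigma^2)$ in distribution, where*

$$\Sigma^2=\begin{cases}\Sigma_\infty^2(f),&\gamma>\alpha,\\ \Sigma_\kappa^2(f),&\gamma=\alpha,\\ \Sigma_0^2(f),&\gamma<\alpha.\end{cases}$$

*(ii) If $\gamma=\frac{1+\alpha}2$, then $\operatorname{Var}Y_n\to\frac1{8\pi^2\kappa^2}\iint(f(z)-f(w))^2e^{-|z-w|^2/2\kappa}$.*

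*(iii) If $\gamma>\frac{1+\alpha}2$, then $\operatorname{Var}Y_n\to0$.*

These are Theorems I.6 and I.7 of [ADM], with "differentiable" understood as $C^1$ and with the correction below. In that paper Gaussianity is proved for smooth $f$ and $\gamma=\alpha$, and is conjectured on the other mesoscopic scales.

**Remark I.3.** The boundary terms are printed in [ADM] with twice our coefficients. The doubling appears in their Lemma V.3, whose prefactor is $1/16\pi^2$, while the analogous Lemma IV.2 has $1/32\pi^2$. Our coefficient $1/8\pi^2$ per boundary component agrees with [RV] and with Theorem I.4 of [ADM]. It also makes $\Sigma_0^2$ the usual mesoscopic GUE variance [FKSi].

### D. Plan of the paper

Section II contains the bulk estimate. Theorem I.1 is proved in Section III and Theorem I.2 in Section IV; these two sections are independent of each other. We do not revisit the supplementary results of [ADM] on counting at the edge and on smooth statistics at fixed $\tau$ (their Theorems I.2 and I.4).

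## II. An estimate at a bulk point

In this section $n$ is fixed, and constants depend only on $\sup|h|$. We begin with Hörmander's estimate, and include its standard proof.

**Lemma II.1.** *Let $\lambda>0$. Let $v$ be bounded and Lipschitz, with $\bar\partial v=0$ a.e. outside $\{z\in S:n\partial\bar\partial V\ge\lambda\}$. Then $\|Qv\|^2\le C\lambda^{-1}\|\bar\partial v\|^2$.*

*Proof.* Changing $h$ changes the norms by bounded factors, so we may take $h=0$. Put $\psi=n\check V$, and let $T\beta=-\partial\beta+\beta\,\partial\psi$ be the formal adjoint of $\bar\partial$ in $L^2(e^{-\psi})$. For $\beta\in C_c^\infty$ we have $\bar\partial T\beta=T\bar\partial\beta+\beta\,\partial\bar\partial\psi$, so

$$\|T\beta\|_\psi^2=\|\bar\partial\beta\|_\psi^2+\int|\beta|^2\,\partial\bar\partial\psi\,e^{-\psi}.$$

By (F1) and Cauchy–Schwarz, $|\langle\bar\partial v,\beta\rangle_\psi|\le\lambda^{-1/2}\|\bar\partial v\|\,\|T\beta\|_\psi$. The Riesz representation theorem gives a function $u$ with $\bar\partial u=\bar\partial v$ and $\|u\|_\psi\le\lambda^{-1/2}\|\bar\partial v\|$.

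The function $v-u$ is entire, and $\int_{|z|>1}|v-u|^2|z|^{-2n-2}<\infty$ by the growth of $\psi$. Hence $v-u\in\mathcal P_n$, and $\|Qv\|\le\|u\|\le\|u\|_\psi$. ∎

**Lemma II.2.** *Let $B=B(w,\delta)\subset S$, with $\lambda\delta^2\ge4$ and $n\partial\bar\partial V\ge\lambda/2$ on $B$. Suppose that on $B$*

$$\phi(z)=\phi(w)+2\operatorname{Re}H(z)+\lambda|z-w|^2+E(z),\qquad |E(z)|\le\varepsilon\lambda|z-w|^2, \tag{3}$$

*where $H$ is holomorphic, $H(w)=0$ and $0\le\varepsilon\le\frac12$. Put $\eta=\varepsilon+e^{-\lambda\delta^2/16}$. Then*

$$\int\Big||\mathcal K(z,w)|^2-\frac{\lambda^2}{\pi^2}e^{-\lambda|z-w|^2}\Big|\,d^2z\le C\lambda\eta, \tag{4}$$

$$\Big|\int\frac{\rho(z)}{w-z}\,d^2z-\partial\phi(w)\Big|\le C\sqrt\lambda\,\eta. \tag{5}$$

*Proof.* Translating, dilating and adding a constant to $V$, we may assume that $w=0$, $\lambda=1$ and $\phi(0)=0$. Choose a radial $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $|\nabla\chi|\le C$, and $\chi=1$ for $|z|\le\delta/2$. The peak function $G=\chi e^H$ satisfies $|G|^2e^{-\phi}=\chi^2e^{-|z|^2-E}$. Since $|e^E-1|^2e^{-E}\le E^2e^{|E|}$, Gaussian integration gives

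$$\|G\|\le C,\qquad \|G(e^E-1)\|+\|G(e^E-1)/z\|\le C\varepsilon,\qquad \|\bar\partial G\|\le Ce^{-\delta^2/16}. \tag{6}$$

Let $k(z)=\sum_{j<n}p_j(z)\overline{p_j(0)}$, so that $\langle v,k\rangle=(Pv)(0)$. For $p\in\mathcal P_n$, the mean value property gives

$$\langle p,Ge^E\rangle=\int\chi\,pe^{-H}e^{-|z|^2}=Z\,p(0),\qquad Z=\int\chi e^{-|z|^2}\in[\pi(1-e^{-\delta^2/4}),\pi].$$

Thus $Zk=P(Ge^E)=G-QG+P(G(e^E-1))$. By (6) and Lemma II.1, $\|k-G/\pi\|\le C\eta$, and in particular $\|k\|\le C$.

It follows that $|\mathcal K(z,0)|=|k|e^{-\phi/2}$ is within $C\eta$ of $\pi^{-1}\chi e^{-(|z|^2+E)/2}$ in $L^2(d^2z)$. It is therefore also within $C\eta$ of $\pi^{-1}e^{-|z|^2/2}$, and Cauchy–Schwarz gives (4).

For (5), note that $(p_j(z)-p_j(0))/z$ has degree less than $j$, and so is orthogonal to $p_j$. With $v=(G-1)/z$ we obtain the exact identity

$$\int\frac{\rho(z)}z=\sum_{j<n}\Big\langle\frac{p_j}z,p_j\Big\rangle=\sum_{j<n}p_j(0)\Big\langle\frac1z,p_j\Big\rangle=\Big\langle\frac1z,k\Big\rangle=\Big\langle\frac Gz,k\Big\rangle-v(0)+(Qv)(0).$$

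All these pairings are absolutely convergent integrals. We examine the three terms on the right.

- By rotational symmetry, $\langle Ge^E/z,k\rangle=\int\chi\,z^{-1}\,\overline{ke^{-H}}\,e^{-|z|^2}=0$. Hence $|\langle G/z,k\rangle|\le C\varepsilon$ by (6).
- We have $v(0)=H'(0)=\partial\phi(0)$.
- The function $v$ is bounded and Lipschitz, with $|\bar\partial v|\le|\bar\partial G|$. Hence $\|Qv\|\le C\eta$ by Lemma II.1. Moreover $Qv$ is holomorphic in the unit disc, where $\phi-2\operatorname{Re}H\le\frac32$. The mean value inequality for $e^{-H}Qv$ gives $|(Qv)(0)|\le C\|Qv\|\le C\eta$.

This proves (5). ∎

## III. The number variance and the entropy

*Proof of Theorem I.1.* For $w\in K$, put $\lambda=n\Delta V(w)/4$ and $\delta=n^{-1/4}$. By Taylor's theorem, Lemma II.2 applies for large $n$, with $\eta\to0$ uniformly on $K$. In particular (4) gives $\rho\le Cn$ on $K$. Let

$$A_n=\{w\in A:\operatorname{dist}(w,\partial A)<n^{-1/2}\}.$$

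*Lower bound.* If $w\in A_n$, then by convexity $A^c$ contains an open half-plane at distance at most $n^{-1/2}$ from $w$. By (4),

$$\int_{A^c}|\mathcal K(z,w)|^2d^2z\ge\frac\lambda{2\pi}\operatorname{erfc}\sqrt{\lambda/n}-o(n)\ge cn .$$

Hence $\operatorname{Var}X(1_A)=\int_A\int_{A^c}|\mathcal K|^2\ge cn|A_n|$.

*Upper bound.* Let $g=\min(1,\sqrt n\operatorname{dist}(\cdot,A^c))$. By (1) and Lemma II.1, applied to each $gp_j$,

$$\operatorname{Var}X(g)\le\frac Cn\int|\bar\partial g|^2\rho\le Cn|A_n|,\qquad \operatorname{Var}X(1_A-g)\le\int_{A_n}\rho\le Cn|A_n| .$$

Thus $\operatorname{Var}X(1_A)\asymp n|A_n|$ for large $n$, uniformly in $A$, with constants of the stated kind. For a fixed convex set with non-empty interior, $\sqrt n|A_n|\to|\partial A|$. This proves the claim for the variance.

*Entropy.* The eigenvalues $\mu_j$ of $\mathbb A$ lie in $[0,1]$, and $\operatorname{Var}X(1_A)=\sum_j\mu_j(1-\mu_j)$. The function

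$$\frac{\log(\mu^q+(1-\mu)^q)}{(1-q)\,\mu(1-\mu)}$$

is positive and continuous on $(0,1)$, and tends to $q/(q-1)$ at both ends. Therefore $\mathfrak S_n^q(A)\asymp\operatorname{Var}X(1_A)$.

*Constant Laplacian.* Now $nV-\lambda|z-w|^2$ is harmonic in a disc of fixed radius about each $w\in A$. So Lemma II.2 applies with $\varepsilon=0$ and fixed $\delta$, and (4) gives

$$\operatorname{Var}X(1_A)=\frac{\lambda^2}{\pi^2}\int_0^{2\pi}\!\!\int_0^\infty\big|\{w\in A:w+re^{i\theta}\notin A\}\big|\,e^{-\lambda r^2}r\,dr\,d\theta+O(e^{-cn}).$$

Let $\ell(t)$ be the lengths of the chords of $A$ in direction $\theta$. The function $\ell$ is concave on an interval whose length is the width $W(\theta)$ of $A$. The area in the integrand equals

$$\int\min(r,\ell(t))\,dt=rW(\theta)-\int_0^r|\{\ell<s\}|\,ds .$$

By concavity, $|\{\ell<s\}|\le sW/\max\ell\le sW^2/|A|$. So this area is $rW(\theta)+O(r^2)$ uniformly in $\theta$, and the error contributes $O(1)$ to the variance. By Cauchy's formula $\int_0^{2\pi}W\,d\theta=2|\partial A|$, the main term is $\sqrt\lambda\,|\partial A|/(2\pi^{3/2})$. This is (2). ∎

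## IV. Smooth linear statistics at weak non-Hermiticity

We multiply all points by $n^\gamma$, so that $Y_n=X(f)$. The weight becomes

$$\phi_0=N\Big(\frac{x^2}a+\frac{y^2}b\Big),\qquad N=n^{1-\gamma},\quad a=(1+\tau)n^\gamma,\quad b=(1-\tau)n^\gamma=\kappa n^{\gamma-\alpha}.$$

The droplet is $S=\{|\zeta|\le1\}$, where $\zeta(z)=(x/a,y/b)$. We write $\rho_0$ for the one-point function, and put

$$\lambda=\partial\bar\partial\phi_0=\frac n{ab}\sim\frac{n^{1+\alpha-2\gamma}}{2\kappa},\qquad \delta=\frac{\log n}{\sqrt\lambda},\qquad S_\delta=\{w:B(w,\delta)\subset S\}.$$

Since $\lambda b^2\sim\kappa n^{1-\alpha}/2$, we have $\delta=o(b)$. For large $n$ the set $S_\delta$ is convex and contains $0$. For $\phi_0$, the expansion (3) holds on all of $\mathbb C$ with $E=0$. From now on, constants may depend on $f,\alpha,\gamma,\kappa$.

### A. Two a priori bounds

**Lemma IV.1.** *For all $z\in\mathbb C$ and all real Lipschitz functions $g$,*

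$$\rho_0(z)\le\frac\lambda\pi\,e^{-\lambda b^2(|\zeta(z)|-1)_+^2},\qquad \operatorname{Var}X(g)\le n^{2\gamma}\operatorname{Lip}(g)^2 .$$

*Proof.* The mean value inequality for $pe^{-H}$ gives $|p(w)|^2e^{-\phi_0(w)}\le\frac\lambda\pi\|p\|^2$. Maximizing over $p\in\mathcal P_n$ shows that $\rho_0\le\lambda/\pi$ everywhere.

After the rescaling, (F2) reads $p_j'=N\sqrt{j/n}\,p_{j-1}$. Hence $|\nabla\log\sum_{j<n}|p_j|^2|\le2N$, while $\nabla\phi_0=2N\zeta$. If $|\zeta(z)|>1$ and $e=\zeta(z)/|\zeta(z)|$, then for $t\ge0$,

$$\frac d{dt}\log\rho_0(z-te)\ge2N\big(e\cdot\zeta(z-te)-1\big)\ge2N\big(|\zeta(z)|-1-t/b\big).$$

Integrating over $0\le t\le b(|\zeta(z)|-1)$ and using $N\ge\lambda b$ gives the first bound.

The Vandermonde factor is translation invariant, so $X(x)$ and $X(y)$ are Gaussian with variances $an/2N$ and $bn/2N$. These add up to $n^{2\gamma}$. The second bound now follows from the first equality in (1). ∎

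### B. The test function as a logarithmic potential

For a measure or density $\mu$, write $U^\mu=\frac1{2\pi}\log|\cdot|*\mu$. Then $\Delta U^\mu=\mu$ and $\partial U^\mu(w)=\frac1{4\pi}\int\frac{d\mu(z)}{w-z}$.

**Lemma IV.2.** *Let $\gamma<\frac{1+\alpha}2$, and let $f\in C_c^\infty(\mathbb C)$ be real. For large $n$ there is a real measure $m$ on $S_\delta$, with total mass zero and $U^m$ bounded, such that*

$$\int|w|\,d|m|(w)=O(\log n),\qquad -\frac1{4\pi}\int f\,dm\to\Sigma^2,\qquad \operatorname{Var}X(f-U^m)\to0 .$$

*Proof.* We straighten the middle of the ellipse to a strip, and extend $f$ harmonically from a slightly narrower strip.

*Straightening.* Put $R=\sqrt{a^2-b^2}\sim2n^\gamma$ and $\omega(z)=R\arcsin(z/R)$ on $D=\{|z|\le R/2\}$. Then $|\omega'-1|\le\frac14$ on $D$, and $\omega(z)-z=O(R^{-2})$ in $C^1$ on compact sets. The level sets of $|\operatorname{Im}\omega|$ lie on ellipses confocal with $\partial S$. Thus

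$$S\cap D=\{z\in D:|\operatorname{Im}\omega(z)|\le s_0\},\qquad\text{where } R\sinh(s_0/R)=b .$$

Put $s=s_0-2\delta$. Then $s\sim b$, which tends to $\infty$, $\kappa$ or $0$ according as $\gamma>\alpha$, $\gamma=\alpha$ or $\gamma<\alpha$. Every $z$ with $|z|\le R/3$ and $|\operatorname{Im}\omega(z)|\le s$ belongs to $S_\delta$.

*Harmonic extension.* Let $u=f$ on $|y|\le s$. In each complementary half-plane, let $u$ be the Poisson integral of the boundary values of $f$. These boundary values are uniformly smooth and supported in a fixed interval, so uniformly in $s$,

$$|u|\le C(1+|z|)^{-1},\qquad |\nabla u|\le C(1+|z|)^{-2}. \tag{7}$$

The measure $\Delta u$ consists of $1_{|y|<s}\Delta f$ and of densities $O((1+x^2)^{-1})$ on the lines $y=\pm s$.

By Plancherel's theorem, the Poisson integral of a function $g\in C_c^\infty(\mathbb R)$ has Dirichlet energy $\frac1{2\pi}\iint\big(\frac{g(x)-g(x')}{x-x'}\big)^2dx\,dx'$. Since $f=u$ on the support of $\Delta u$, we get

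$$-\int f\,\Delta u=\int|\nabla u|^2=4\pi\Sigma_s^2(f)\longrightarrow4\pi\Sigma^2. \tag{8}$$

*The measure.* Write $\tilde u=u\circ\omega$ and $\tilde f=f\circ\omega$. The function $\tilde f$ is supported in a fixed disc. We extend it by zero, and then $\|f-\tilde f\|_{C^1}=O(R^{-2})$.

Fix $\chi_0\in C_c^\infty(B(0,\frac13))$ equal to $1$ near $0$, and put $\chi=\chi_0(\cdot/R)$. Then

$$\Delta(\chi\tilde u)=\chi\Delta\tilde u+\nu,\qquad \nu=2\nabla\chi\cdot\nabla\tilde u+\tilde u\,\Delta\chi .$$

By (7), $\nu=O(R^{-3})$, and $\nu$ is supported in $D$. Fix $\theta\in C_c^\infty(-\frac13,\frac13)$ with integral $1$. Let $m_0$ be the measure on the real axis with density $(\int\nu)\,R^{-1}\theta(x/R)$; its total variation is $O(R^{-1})$. Define

$$m=\chi\Delta\tilde u+m_0 .$$

This measure lives on $S_\delta$ and has total mass zero. By conformal invariance, $\Delta\tilde u$ is the pull-back of the measure $\Delta u$ under $\omega$. Hence $m$ has bounded total variation, and $\int|w|\,d|m|=O(\log R)$. Also

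$$\int f\,dm=\int\tilde f\,\Delta\tilde u+o(1)=\int f\,\Delta u+o(1).$$

In view of (8), the first two claims follow.

*The remainder.* As $\chi\tilde u$ has compact support, $\chi\tilde u=U^m+U^{\nu-m_0}$. In particular $U^m$ is bounded, and

$$f-U^m=(f-\tilde f)+U^{\nu-m_0}+r,\qquad r=\chi(\tilde f-\tilde u).$$

The first two terms have Lipschitz constant $O(R^{-2})$. For $U^\nu$ this follows from $\int_D|w-z|^{-1}d^2z\le CR$, and for $U^{m_0}$ from the boundedness of the Cauchy integral of $\theta$. By Lemma IV.1, their linear statistics have variance $O(n^{-2\gamma})$.

It remains to treat $r$. For $|z|\le R/3$, let $y_0(x)=b\sqrt{1-x^2/a^2}\ge b/2$ be the height of the ellipse, and put $d=|y|-y_0(x)$. Since $\partial_y\operatorname{Im}\omega\ge\frac34$, the function $\tilde f-\tilde u$ vanishes where $d\le-3\delta$. So (7) gives

$$|r|\le C\,\frac{(d+3\delta)_+}{1+x^2}.$$

For $d\ge0$, convexity of $|\zeta|$ in $y$ gives $|\zeta|-1\ge d\,y_0/b^2\ge d/2b$. Thus $\rho_0\le\lambda e^{-\lambda d_+^2/4}$ by Lemma IV.1, and

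$$\operatorname{Var}X(r)\le\int r^2\rho_0\le C\lambda(\delta^3+\lambda^{-3/2})\le C\lambda^{-1/2}\log^3n .$$

This tends to zero, because $\lambda$ grows like a positive power of $n$. ∎

### C. The central limit theorem

*Proof of Theorem I.2(i).* First let $f$ be smooth. A subscript $t$ will refer to the weight $\phi_0-tf$, and all estimates are uniform for $t$ in compact sets. The function $\Lambda(t)=\log\mathbb Ee^{t(X(f)-\mathbb EX(f))}$ satisfies

$$\Lambda'(t)=\int f\,(\rho_t-\rho_0)=\int_0^t\operatorname{Var}_{t'}X(f)\,dt'. \tag{9}$$

We split $f=U^m+g$, with $m$ from Lemma IV.2.

At every $w\in S_\delta$, Lemma II.2 applies to $\phi_0-tf$ with $\varepsilon=O(\lambda^{-1})$, and hence with $\eta=O(\lambda^{-1})$. Subtracting (5) at $t=0$ from (5) at $t$ shows that

$$W=U^{\rho_t-\rho_0}+\frac t{4\pi}f\qquad\text{satisfies}\qquad|\nabla W|\le C\lambda^{-1/2}\quad\text{on }S_\delta .$$

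By convexity, $|W(w)-W(0)|\le C\lambda^{-1/2}|w|$ on $S_\delta$. Since $m$ has total mass zero, Fubini's theorem and Lemma IV.2 give

$$\int U^m(\rho_t-\rho_0)=\int(W-W(0))\,dm-\frac t{4\pi}\int f\,dm=t\Sigma^2+o(1). \tag{10}$$

To handle $g$, note that by (1), $\operatorname{Var}_tX(g)$ is the squared Hilbert–Schmidt norm of the map $p\mapsto gp$ from $\mathcal P_n$ to the quotient $L^2/\mathcal P_n$. This map does not depend on $t$, and the norms on the two spaces change only by bounded factors. Hence $\operatorname{Var}_tX(g)\asymp\operatorname{Var}_0X(g)$, and the same holds for $f$.

Put $\sigma_n^2=\operatorname{Var}_0X(f)$. By Cauchy–Schwarz and Lemma IV.2,

$$\int g\,(\rho_t-\rho_0)=\int_0^t\operatorname{Cov}_{t'}\big(X(g),X(f)\big)\,dt'=o(1)\,\sigma_n .$$

Together with (10), this yields

$$\Lambda'(t)=t\Sigma^2+o(1)(1+\sigma_n).$$

By (9) we have $\Lambda'(1)\ge c\sigma_n^2$, so $\sigma_n$ is bounded. Therefore $\Lambda(t)\to t^2\Sigma^2/2$ for all real $t$. This implies convergence in distribution, and convergence of the variance.

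Now let $f\in C_c^1$. Let $\chi\in C_c^\infty$ be real and equal to $1$ on an open disc $B$ containing the support of $f$. Every Lipschitz function $g$ supported in $B$ satisfies

$$|g(z)-g(w)|\le C\operatorname{Lip}(g)\big(|\chi(z)-\chi(w)|+|z\chi(z)-w\chi(w)|\big).$$

To check this, we may assume that $z\in B$. If $w\in\operatorname{supp}\chi$, write $z-w=(z\chi(z)-w\chi(w))-w(\chi(z)-\chi(w))$. Otherwise $|\chi(z)-\chi(w)|=1$ and $|g(z)-g(w)|\le C\operatorname{Lip}(g)$.

The smooth case shows that $X(\chi)$, $X(x\chi)$ and $X(y\chi)$ have bounded variances. By (1), $\operatorname{Var}X(g)\le C\operatorname{Lip}(g)^2$ uniformly in $n$.

Choose $f_k\in C_c^\infty(B)$ with $f_k\to f$ in $C^1$. Then the centred statistics of $f_k$ approximate those of $f$ in $L^2$, uniformly in $n$, and $\Sigma_s^2(f_k)\to\Sigma_s^2(f)$ for every $s$. Both conclusions therefore pass to $f$. ∎

*Proof of Theorem I.2(ii) and (iii).* If $\gamma=\frac{1+\alpha}2$, then $\lambda\to1/2\kappa$ and $b\to\infty$, so $\operatorname{supp}f\subset S_\delta$ for large $n$. Insert (4), with $\varepsilon=0$, into

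$$\operatorname{Var}X(f)=\iint f(w)\,(f(w)-f(z))\,|\mathcal K(z,w)|^2 .$$

The error tends to zero, and symmetrizing in $z$ and $w$ gives the stated limit.

If $\gamma>\frac{1+\alpha}2$, then $\operatorname{Var}X(f)\le\frac\lambda\pi\int f^2\to0$ by (1) and Lemma IV.1. ∎
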